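# The threshold ρ < 1/L in nonconvex–nonconcave min-max optimization: absent under cohypomonotonicity, exact under the weak Minty condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** General first-order guarantees for $L$-smooth min-max problems that are $\rho$-cohypomonotone, or that satisfy the $\rho$-weak Minty condition, require $\rho<1/L$. It has been conjectured that first-order methods cannot pass this threshold. We settle the question for both conditions, with opposite answers.

Cohypomonotone min-max problems have no threshold. For every $\rho$, with convex constraints or regularizers, an $\varepsilon$-stationary point can be found with $O(\kappa LD/\varepsilon+\kappa^2\log 2\kappa)$ oracle calls, where $\kappa=1+\rho L$ and $D$ is the initial distance to a solution. With stochastic gradients, $\tilde O(\varepsilon^{-2})$ calls suffice. Under the weak Minty condition the threshold is exact: at $\rho=1/L$, every randomized algorithm needs a number of queries exponential in the dimension.

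The main tool is the paired merit function of Su, Zhang and Zhao. We use it to compute resolvents whose subproblems are neither convex nor concave.

## 1. Problem and results

Consider
$$\min_{x\in\mathbb R^n}\ \max_{y\in\mathbb R^m}\ f(x,y)+p(x)-q(y),\tag{1}$$
where $\nabla f$ is $L$-Lipschitz on $\mathbb R^{n+m}$ and $p,q$ are proper, closed and convex. Write
$$z=(x,y),\quad J(x,y)=(x,-y),\quad F=J\nabla f,\quad A=\partial p\times\partial q,\quad T=F+A.$$
We assume that $0\in Tz^*$ for some $z^*$, and that we are given $z_0$ with $|z_0-z^*|\le D$. The task is to find $z$ with $\operatorname{dist}(0,Tz)\le\varepsilon$. An *oracle call* is one evaluation of $F$ and one of a resolvent $(\mathrm{Id}+\eta A)^{-1}$.

The operator $T$ is **$\rho$-cohypomonotone** if
$$\langle t-t',z-z'\rangle\ge-\rho|t-t'|^2\qquad\text{whenever }t\in Tz,\ t'\in Tz'.\tag{2}$$
It satisfies the **$\rho$-weak Minty condition** if (2) holds with $(z',t')=(z^*,0)$. Both classes grow with $\rho$.

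### Previous results

The admissible range of $\rho$ has been enlarged repeatedly. See [1, Table 1] for a fuller list.

| Condition | Reference | Range of $\rho L$ | Calls |
|---|---|---|---|
| weak Minty | Diakonikolas–Daskalakis–Jordan [8], unconstrained | $<1/8$ | $O(\varepsilon^{-2})$ |
| weak Minty | Pethick et al. [15] | $<1/2$ | $O(\varepsilon^{-2})$ |
| weak Minty | Fan–Li–Chen [9], unconstrained | $<0.63$ | $O(\varepsilon^{-2})$ |
| weak Minty | Alacaoglu–Kim–Wright [1] | $<1$ | $\tilde O(\varepsilon^{-2})$ |
| cohypomonotone | Lee–Kim [13]; Cai–Oikonomou–Zheng [5] | $<1/2$ | $O(\varepsilon^{-1})$ |
| cohypomonotone | Alacaoglu–Kim–Wright [1] | $<1$ | $\tilde O\big(\frac{LD}{(1-\rho L)^2\varepsilon}\big)$ |

For stochastic cohypomonotone problems, [1] gives $\tilde O(\varepsilon^{-4})$ when $\rho L<1$. Chen and Luo [6] obtain $\tilde O(\varepsilon^{-2})$ without constraints when $\rho L$ is small. Tyurin et al. [18, Table 62] report $\tilde O(\varepsilon^{-2})$ for composite problems with $\rho L<1/2$.

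Fan, Li and Chen [9], working under the weak Minty condition, conjectured that $1/L$ is the limit. Alacaoglu, Kim and Wright [1], who treat min-max problems under both conditions, state it as follows: "It has been conjectured that first-order methods can tolerate a value of $\rho$ no larger than $1/L$."

To my knowledge, the negative evidence for min-max problems consists of divergence examples for particular methods [11, 15]. The restriction $\rho L<1$ is still imposed in current work [14]. The exact proximal point method has no such restriction [4, 7], but it requires a resolvent of $T$ with step larger than $\rho$. Existing implementations need this subproblem to be strongly convex–strongly concave [1, 12].

### New results

Put $\kappa=1+\rho L$. The methods below are given $L,\rho,D,\varepsilon$ and, in Theorem 2, the noise level. All implied constants are absolute.

**Theorem 1.** Let $T$ come from (1) and be $\rho$-cohypomonotone, for any $\rho\ge0$. A deterministic method finds $z$ and $t\in Tz$ with $|t|\le\varepsilon$ using
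$$O\Big(\kappa\frac{LD}{\varepsilon}+\kappa^2\log(2\kappa)\Big)$$
oracle calls.

**Theorem 2.** In the same setting, suppose $F$ is available only through fresh unbiased samples of variance at most $\nu^2$. A randomized method finds $z$ with $\mathbb E\operatorname{dist}(0,Tz)\le\varepsilon$ using
$$\tilde O\Big(\kappa\frac{LD}{\varepsilon}+\kappa^2+\kappa^4\frac{\nu^2}{\varepsilon^2}\Big)$$
calls in expectation. Here $\tilde O$ hides powers of $\log(2+\kappa+LD/\varepsilon+\nu/\varepsilon)$.

For each fixed $\rho L$, Theorem 1 matches the deterministic $\Omega(LD/\varepsilon)$ lower bound for convex–concave problems [19]. Even for $\rho L<1$, it removes the logarithm in $1/\varepsilon$ and the blow-up as $\rho L\to1$ from the bound of [1] for problem (1). The order $\nu^2/\varepsilon^2$ in Theorem 2 is necessary even in convex minimization [10].

**Theorem 3.** Let $n\ge2$, $m\ge0$, $p=q=0$ and $z_0=0$. Consider any randomized algorithm that makes at most $Q$ queries to $(f,\nabla f)$ and outputs $\hat z$. There is an $L$-smooth instance with $|z^*|\le D$, satisfying the weak Minty condition with $\rho=1/L$, on which
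$$\Pr\big(|F\hat z|\le\varepsilon\big)\le(Q+1)\Big(\frac{8\varepsilon}{LD}\Big)^{n-1}.$$

At $\varepsilon=LD/16$, success with probability $1/2$ therefore needs at least $2^{n-2}-1$ queries. Together with [1], this shows that weak Minty problems have dimension-free complexity exactly when $\rho L<1$.

The earlier upper bounds hold for general Lipschitz operators $F$. Theorems 1 and 2 use that $JF$ is a gradient. Proposition 9 shows that Theorem 1 fails without this structure.

**Example.** Let $f(x,y)=\cos x+sxy$ on $\mathbb R^2$, with $0<s<1$. Then $F=(-\sin x+sy,\,-sx)$, and
$$\langle\Delta F,\Delta z\rangle\ge-|\Delta x|^2\ge-s^{-2}|\Delta F|^2.$$
The constant $\rho=s^{-2}$ is sharp, and $1\le L\le2$. So $\rho L$ can be arbitrarily large. No resolvent subproblem with step at least $\rho$ is convex in $x$.

### The idea

Su, Zhang and Zhao [17] showed that the zero of a bi-Lipschitz *gradient* can be found at a dimension-free linear rate, without any convex–concave splitting. They pair a proximal ascent envelope with a proximal descent envelope. This produces a smooth merit function that satisfies a Polyak–Łojasiewicz inequality. They do not consider (2), under which $T$ may be degenerate and set-valued and may have many zeros.

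We show that under (2), after a change of variables, the long-step resolvent equation of (1) is the stationarity equation of a function with bi-Lipschitz gradient. A symmetric variant of the paired merit then gives a single-loop resolvent solver. The proof of Theorem 3 adapts a second idea from [17]: hiding the stationary point in a perturbation that queries are unlikely to meet.

## 2. The resolvent equation is a nondegenerate gradient equation

**Normalization.** In Sections 2–5 we divide $f,p,q$ by $4L$ and set
$$\lambda=8\kappa,\qquad\theta=1-1/\lambda,\qquad\delta=\kappa\varepsilon/L.$$
Now $F$ is $\frac14$-Lipschitz and $T$ is $\frac\lambda2$-cohypomonotone. The goal becomes $t\in Tz$ with $\frac\lambda2|t|\le\delta$.

For two points of the graph of $T$, expanding and using $\langle\Delta t,\Delta z\rangle\ge-\frac\lambda2|\Delta t|^2$ gives
$$|\Delta z+\lambda\Delta t|\ge|\Delta z|,\qquad|\Delta z+\lambda\Delta t|\ge|\Delta z+\Delta t|,\qquad\langle\Delta t,\Delta z+\lambda\Delta t\rangle\ge\tfrac\lambda2|\Delta t|^2.\tag{3}$$
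For the middle inequality, the difference of the squares is $(\lambda-1)\big(2\langle\Delta t,\Delta z\rangle+(\lambda+1)|\Delta t|^2\big)\ge0$.

Let $P=(\mathrm{Id}+A)^{-1}$, which is nonexpansive. The map $z\mapsto P(w-Fz)$ is a $\frac14$-contraction. Call its fixed point $Z(w)$. Then $Z$ is $\frac43$-Lipschitz, and $z=Z(w)$ if and only if $w-z\in Tz$. Thus $w=z+t$ is a global coordinate on the graph of $T$.

Fix a *target* $c\in\mathbb R^{n+m}$. We want to solve $z+\lambda t=c$ with $t\in Tz$. Define
$$g(w)=J\big(w-\theta Z(w)-c/\lambda\big).$$
For $t\in Tz$ we have
$$\lambda\,g(z+t)=J(z+\lambda t-c).\tag{4}$$

**Lemma 4.** The map $g$ is the gradient of a function $\psi$, and
$$\lambda^{-1}|w-w'|\le|g(w)-g(w')|\le3|w-w'|.$$

*Proof.* The upper bound holds because $1+\frac43\le3$. The lower bound follows from (4) and the middle inequality in (3).

Since $g(w)=\theta J(w-Z(w))+J(w-c)/\lambda$ and $J$ is symmetric, it remains to show that $J(w-Z(w))$ is a gradient. This is the known differentiability of the saddle envelope (see [12]). We include a proof that covers $p$ and $q$.

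On $\operatorname{dom}p\times\operatorname{dom}q$, the function
$$K_w(z)=f(z)+p(x)-q(y)+\tfrac12\langle J(z-w),z-w\rangle$$
is convex in $x$ and concave in $y$. Its optimality condition is $w-z\in Tz$, so $Z(w)$ is a saddle point. Let $k(w)=K_w(Z(w))$.

Write $Z(w)=(x,y)$, $Z(w')=(x',y')$ and $\Delta=w'-w$. The saddle inequalities give
$$(K_{w'}-K_w)(x',y)\le k(w')-k(w)\le(K_{w'}-K_w)(x,y').$$
Also $(K_{w'}-K_w)(\zeta)=\langle J(w-\zeta),\Delta\rangle+\frac12\langle J\Delta,\Delta\rangle$. Both $(x',y)$ and $(x,y')$ lie within $\frac43|\Delta|$ of $Z(w)$. Hence
$$k(w')-k(w)=\langle J(w-Z(w)),\Delta\rangle+O(|\Delta|^2).\qquad\square$$

## 3. A first-order solver for the resolvent

### The paired merit

Define
$$\Phi(w,h)=\tfrac12\big[\psi(w+h)-\psi(w-h)\big]-2|h|^2,\qquad V(w)=\max_h\Phi(w,h).$$
This is the pairing of [17], with the ascent and descent points required to be symmetric about $w$.

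**Lemma 5.** The maximizer $h^*=h^*(w)$ is unique, and $V$ is differentiable, with
$$h^*=\tfrac18\big[g(w+h^*)+g(w-h^*)\big],\qquad\nabla V(w)=\tfrac12\big[g(w+h^*)-g(w-h^*)\big].\tag{5}$$
Moreover,
$$|h^*|\le|g(w)|,\qquad\tfrac1{14}|g(w)|^2\le V(w)\le\tfrac12|g(w)|^2,\qquad V(w)\le4\lambda^2|\nabla V(w)|^2.\tag{6}$$

*Proof.* We have $\nabla_h\Phi=\frac12[g(w+h)+g(w-h)]-4h$. By Lemma 4, $\Phi(w,\cdot)$ is $1$-strongly concave and $7$-smooth. Also $\Phi(w,0)=0$ and $\nabla_h\Phi(w,0)=g(w)$.

These facts give uniqueness, the first identity in (5), the first two statements in (6), and $V(w)\le\frac72|h^*|^2$. Danskin's theorem gives the formula for $\nabla V$. The lower bound in Lemma 4 then gives $|\nabla V(w)|\ge|h^*|/\lambda$, which proves the last statement. $\square$

### The iteration

We cannot evaluate $g$ or $V$ exactly. Instead we track the two points $Z(w\pm h^*)$ by a pair $\xi=(z_+,z_-)$. Define
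$$\begin{aligned}
H(w,\xi)&=\tfrac14J\big(w-\tfrac\theta2(z_++z_-)-c/\lambda\big),\\
G(w,\xi)&=J\big(H(w,\xi)-\tfrac\theta2(z_+-z_-)\big),\\
\Xi(w,\xi)&=\Big(P\big(w+H(w,\xi)-Fz_+\big),\ P\big(w-H(w,\xi)-Fz_-\big)\Big).
\end{aligned}$$

**Solver with target $c$ and $N$ steps.**

1. For a *warm start* from a known pair $t\in Tz$, set $w=z+t$ and $z_\pm=z$. For a *cold start*, set $w=z_\pm=c$.
2. Repeat $N$ times: $(w,\xi)\leftarrow\big(w-\frac1{16}G(w,\xi),\ \Xi(w,\xi)\big)$.
3. Set $\bar w=w-Fz_+$, $\ z'=P\bar w$ and $t'=\bar w-z'+Fz'$.

The solver uses at most $2N+2$ calls. Since $\bar w-z'\in Az'$, the inclusion $t'\in Tz'$ holds exactly. Write $c'=z'+\lambda t'$.

In the *noisy* solver, each value $Fz_\pm$ in steps 2 and 3 is replaced by an estimate whose conditional mean-square error is at most $\omega^2$. We still define $t'$ using the true value $Fz'$, so that $t'\in Tz'$. In this case $t'$ is used only in the analysis.

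**Proposition 6.**

(a) With exact evaluations and a warm start from $(z,t)$,
$$|c'-c|\le11\exp\Big(-\frac N{256\lambda^2}\Big)\,|z+\lambda t-c|.$$

(b) With a cold start and any $\omega\ge0$, for an absolute constant $C_0\ge1$,
$$\mathbb E|c'-c|^2\le C_0\Big(\lambda^2\exp\Big(-\frac N{128\lambda^2}\Big)|c-z^*|^2+\lambda^4\omega^2\Big).$$

*Proof.* Use the norm $\|\xi\|=\max(|z_+|,|z_-|)$. Directly from the definitions,
$$|\Delta H|\le\tfrac14|\Delta w|+\tfrac14\|\Delta\xi\|,\qquad|\Delta G|\le\tfrac14|\Delta w|+\tfrac54\|\Delta\xi\|,\qquad\|\Delta\Xi\|\le\tfrac54|\Delta w|+\tfrac12\|\Delta\xi\|.$$
Let $\xi^*(w)=(Z(w+h^*),Z(w-h^*))$. By (5),
$$H(w,\xi^*)=h^*,\qquad G(w,\xi^*)=\nabla V(w),\qquad\Xi(w,\xi^*)=\xi^*.$$
It follows that $\xi^*$ is $\frac52$-Lipschitz. Hence $\nabla V$ is Lipschitz with constant $\frac14+\frac{25}8\le4$.

*One step.* Let $r=\|\xi-\xi^*(w)\|$ and $W=V(w)+r^2/4$. A superscript $+$ denotes the value after one step. Let $\beta$ be the larger of the norms of the two evaluation errors in that step, so $\mathbb E\beta^2\le2\omega^2$.

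Since $|G-\nabla V|\le\frac54r$, smoothness of $V$ gives
$$\begin{aligned}
V^+&\le V-\tfrac1{16}\langle\nabla V,G\rangle+\tfrac1{128}|G|^2\\
&=V-\tfrac1{32}|\nabla V|^2-\tfrac3{128}|G|^2+\tfrac1{32}|G-\nabla V|^2\\
&\le V-\tfrac1{32}|\nabla V|^2-\tfrac3{128}|G|^2+\tfrac{25}{512}r^2.
\end{aligned}$$
Also $r^+\le\frac12r+\frac5{32}|G|+\beta$. By Cauchy–Schwarz with weights $\frac12,\frac13,\frac16$,
$$(r^+)^2\le\tfrac12r^2+\tfrac{75}{1024}|G|^2+6\beta^2.$$
We have $\frac{75}{4096}\le\frac3{128}$ and $\frac{25}{512}+\frac18\le\frac3{16}$. Put $\tau=1/(128\lambda^2)$. Using (6),
$$W^+\le(1-\tau)V+\tfrac3{16}r^2+\tfrac32\beta^2\le(1-\tau)W+\tfrac32\beta^2.$$
Therefore
$$\mathbb EW_N\le e^{-\tau N}W_0+384\lambda^2\omega^2.\tag{7}$$

*The output.* Let $\beta_0$ be the norm of the error in step 3. At the final state,
$$a:=|z_+-Z(w)|\le r+\tfrac43|h^*|\le r+\tfrac43|g(w)|.$$
We have $|z'-Z(w)|\le a/4+\beta_0$, so
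$$|z'+t'-w|\le\tfrac14|z'-z_+|+\beta_0\le\tfrac5{16}a+\tfrac54\beta_0.$$
By (4), Lemma 4 and (6),
$$\lambda^{-1}|c'-c|=|g(z'+t')|\le\tfrac94|g(w)|+r+4\beta_0\le11\sqrt{W_N}+4\beta_0.\tag{8}$$

*The start.* At a warm start, $z_\pm=Z(w)$, so $r\le\frac43|g(w)|$. Thus
$$W_0\le\big(\tfrac12+\tfrac49\big)|g(w)|^2\le\lambda^{-2}|z+\lambda t-c|^2.$$
At a cold start, let $b=|c-Z(c)|$. Since $Z(z^*)=z^*$, we have $b\le\frac73|c-z^*|$. Also $|g(c)|=\theta b\le b$ and $r\le\frac73b$. Thus $W_0\le2b^2\le11|c-z^*|^2$.

Combining these bounds with (7) and (8) proves (a) and (b). $\square$

### The resolvent residual

By (b) with $\omega=0$, there are points $w_k$ with $g(w_k)\to0$. By Lemma 4 they converge, and their limit is the unique zero of $g$. So every $c$ has a unique representation $c=z+\lambda t$ with $t\in Tz$. In particular, no maximality assumption on $T$ is needed.

Define
$$B(c)=\tfrac\lambda2t=\tfrac12(c-z).$$
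Then $B(z^*)=0$, and the last inequality in (3) gives
$$\langle\Delta B,\Delta c\rangle\ge|\Delta B|^2.\tag{9}$$
Thus $B$ is monotone and $1$-Lipschitz. Our goal is now $|B(c)|\le\delta$.

## 4. Proof of Theorem 1

### Recursive regularization

We use the recursive regularization of Allen-Zhu [2], which Chen and Luo [6] adapted to min-max problems.

If $S(c)=B(c)+\sigma(c-a)$ with $0<\sigma\le\frac12$, then (9) gives
$$\langle\Delta S,\Delta c\rangle\ge|\Delta B|^2+\sigma|\Delta c|^2\ge\tfrac12|\Delta S|^2+\tfrac\sigma2|\Delta c|^2.\tag{10}$$
Being continuous and strongly monotone, $S$ has a unique zero.

Fix an integer $M\ge0$ and put $\sigma_j=2^{j-M-1}$. Given points $c_0,\dots,c_{M+1}$, define
$$S_0(c)=B(c)+\sigma_0(c-c_0),\qquad S_j(c)=S_{j-1}(c)+\sigma_{j-1}(c-c_j)\quad(1\le j\le M).$$
Then $S_j(c)=B(c)+\sigma_j(c-a_j)$, where $a_j$ is a convex combination of $c_0,\dots,c_j$. Let $u_j$ be the zero of $S_j$. Put $u_{-1}=z^*$ and $d_j=|c_j-u_{j-1}|$. In our algorithms, stage $j$ starts at $c_j$ and produces an approximation $c_{j+1}$ of $u_j$.

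**Lemma 7.** For $0\le j\le M$, we have $|c_j-u_j|\le d_j$ and $|u_j-z^*|\le|a_j-z^*|$. Moreover,
$$|B(c_{M+1})|\le\sum_{j=0}^{M+1}\sigma_jd_j.$$

*Proof.* Suppose $S$ is monotone, $S(u)=0$, and $S(u')+\sigma(u'-c)=0$ with $\sigma>0$. Then $\langle c-u',u'-u\rangle\ge0$, so
$$|c-u'|^2+|u'-u|^2\le|c-u|^2.$$
Applied to $S_{j-1}$ (with $S_{-1}=B$) and $c=c_j$, this gives $|c_j-u_j|\le d_j$ and $|u_j-u_{j-1}|\le d_j$. Applied to $B$ and $c=a_j$, it gives $|u_j-z^*|\le|a_j-z^*|$.

Consequently $|u_M-c_j|\le\sum_{i=j}^Md_i$. Put $\pi_0=\sigma_0$ and $\pi_j=\sigma_{j-1}$ for $j\ge1$. Then $B(u_M)=-\sum_{j\le M}\pi_j(u_M-c_j)$ and $\sum_{j\le i}\pi_j=\sigma_i$. Hence $|B(u_M)|\le\sum_{i\le M}\sigma_id_i$. Finally, $B$ is $1$-Lipschitz and $\sigma_{M+1}=1$. $\square$

### One stage

Call a point $v$ *certified* if we hold a pair $t\in Tz$ with $v=z+\lambda t$. At a certified point we know $B(v)$ exactly.

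Given a certified $v$ and any target $b$, Proposition 6(a) with $N=\lceil1024\lambda^2\rceil$ produces a certified $v'$ with
$$|v'-b|\le\tfrac14|v-b|.\tag{11}$$
As in hybrid proximal extragradient methods [16], this constant relative accuracy suffices. That is why no factor $\log(1/\varepsilon)$ appears.

**Lemma 8.** From a certified $c_j$, a certified $c_{j+1}$ with $d_{j+1}\le d_j/4$ can be computed by $32/\sigma_j$ applications of (11).

*Proof.* Write $S,\sigma,u$ for $S_j,\sigma_j,u_j$. Start with $b_0=v_0=c_j$. Set $b_{k+1}=b_k-\frac14S(v_k)$. Obtain $v_{k+1}$ from $v_k$ by (11) with target $b_{k+1}$.

Let $s=S(v_k)$ and $r_k=|v_k-b_k|$. We use (10), together with $\frac12|s|r_k\le\frac1{16}|s|^2+r_k^2$ and $|v_k-u|^2\ge\frac12|b_k-u|^2-r_k^2$. These give
$$\begin{aligned}
|b_{k+1}-u|^2&=|b_k-u|^2-\tfrac12\langle s,v_k-u\rangle-\tfrac12\langle s,b_k-v_k\rangle+\tfrac1{16}|s|^2\\
&\le(1-\tfrac\sigma8)|b_k-u|^2-\tfrac18|s|^2+\tfrac98r_k^2.
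\end{aligned}$$
By (11),
$$r_{k+1}^2\le\tfrac1{16}\big(r_k+\tfrac14|s|\big)^2\le\tfrac18r_k^2+\tfrac1{128}|s|^2.$$
So $U_k=|b_k-u|^2+2r_k^2$ satisfies
$$U_{k+1}\le(1-\tfrac\sigma8)|b_k-u|^2+\tfrac{11}8r_k^2\le(1-\tfrac\sigma8)U_k.$$
Lemma 7 gives $U_0\le d_j^2$. At $k=32/\sigma$,
$$|v_k-u|^2\le\tfrac32U_k\le\tfrac32e^{-4}d_j^2\le d_j^2/16.$$
Take $c_{j+1}=v_k$. $\square$

### Completion of the proof

Run the solver from a cold start with target $z_0$. By Proposition 6(b) with $\omega=0$, $O(\lambda^2\log\lambda)$ calls give a certified $c_0$ with $|c_0-z_0|\le D$. Thus $d_0\le2D$.

Let $M\ge0$ be the least integer with $2^{1-M}D\le\delta$. Run stages $0,\dots,M$. By Lemmas 7 and 8,
$$|B(c_{M+1})|\le\sum_{j\ge0}2^j\sigma_0\cdot4^{-j}\cdot2D=4\sigma_0D\le\delta.$$
The pair certifying $c_{M+1}$ is the required output.

The stages use $\sum_j32/\sigma_j\le128\cdot2^M=O(1+D/\delta)$ applications of (11). Each costs $O(\lambda^2)$ calls. Substituting $\lambda=8\kappa$ and $\delta=\kappa\varepsilon/L$ proves Theorem 1. $\blacksquare$

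## 5. Proof of Theorem 2

After normalization the variance is at most $\bar\nu^2$, where $\bar\nu=\nu/(4L)$. We may assume $D\ge\delta$, since replacing $D$ by $\max(D,\delta)$ adds at most $\kappa^2$ to $\kappa LD/\varepsilon$.

### Parameters

Let $M\ge0$ be the least integer with $(M+2)2^{-M-1}D\le\delta/2$, and put $\alpha=\sigma_0D$. Then $M\ge1$ and $M=O(\log(2D/\delta))$. By minimality,
$$\frac\delta{4(M+1)}<\alpha\le\frac\delta{2(M+2)}.$$
Put $\Gamma=C_0(\delta^2+\lambda^4\bar\nu^2)$. Let $I$ and then $N$ be the least positive integers with
$$2^{-I}\Gamma\le\frac{\alpha^2}{48},\qquad\lambda^2\exp\Big(-\frac N{128\lambda^2}\Big)(2M+3)^2D^2\le2^{-I}\delta^2.$$
Thus $2^I=O(\Gamma/\alpha^2)$ and $N=\tilde O(\lambda^2)$.

### A nearly unbiased estimate of $B$

We use multilevel Monte Carlo, as in [1, 3]. Suppose $|c-z^*|\le(2M+3)D$.

For $0\le i\le I$, a *level-$i$ run* is the cold-start solver with target $c$ and $N$ steps, in which each value of $F$ is estimated by the average of $2^i$ samples. Proposition 6(b) gives
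$$\mathbb E|c'-c|^2\le2^{-i}\Gamma.\tag{12}$$
Let $B_i=\frac12(c-z')$ be computed from such a run. The first inequality in (3) gives $|B_i-B(c)|\le\frac12|c'-c|$. Hence $\mathbb E|B_i-B(c)|^2\le2^{-i}\Gamma$.

Using independent runs, define
$$Y(c)=\begin{cases}B_0+2^i(B_i-B_{i-1})&\text{with probability }2^{-i},\quad1\le i\le I,\\B_0&\text{with probability }2^{-I}.\end{cases}$$
Then $\mathbb EY=\mathbb EB_I$, and $\mathbb E|B_i-B_{i-1}|^2\le6\cdot2^{-i}\Gamma$. Therefore
$$|\mathbb EY-B(c)|^2\le\frac{\alpha^2}{48},\qquad\mathbb E|Y-B(c)|^2\le\Lambda:=(2+12I)\Gamma.\tag{13}$$
One sample of $Y$ costs $O(IN)=\tilde O(\lambda^2)$ calls in expectation.

### The stages

Set $c_0=z_0$. Let $X_j$ be the closed ball of radius $(2j+2)D$ about $z_0$. Stage $j$ starts at $v_0=c_j$ and iterates
$$v_{k+1}=\Pi_{X_j}\Big(v_k-\gamma_j\big[Y(v_k)+\sigma_j(v_k-a_j)\big]\Big),\qquad\gamma_j=\min\Big\{\frac12,\ \frac{\alpha^2}{48\Lambda\sigma_j}\Big\}.$$
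It runs for $k_j=\lceil6/(\gamma_j\sigma_j)\rceil$ steps, and its last iterate is $c_{j+1}$.

The points $c_0,\dots,c_j$, and hence $a_j$, lie within $2jD$ of $z_0$. Lemma 7 then gives $u_j\in X_j$. All iterates lie within $(2M+3)D$ of $z^*$, so (13) applies to them.

Drop the index $j$ and condition on the past. Write $s=S(v_k)$, and let $b$ be the bias of $Y(v_k)$. By (10), (13) and $\gamma\le\frac12$,
$$\begin{aligned}
\mathbb E|v_{k+1}-u|^2&\le|v_k-u|^2-2\gamma\langle s+b,v_k-u\rangle+2\gamma^2|s|^2+2\gamma^2\Lambda\\
&\le\Big(1-\frac{\gamma\sigma}2\Big)|v_k-u|^2+\frac{2\gamma}\sigma\cdot\frac{\alpha^2}{48}+2\gamma^2\Lambda.
\end{aligned}$$
Iterating, and using $|c_j-u_j|\le d_j$, gives
$$\mathbb Ed_{j+1}^2\le e^{-3}\,\mathbb Ed_j^2+\frac{\alpha^2}{12\sigma_j^2}+\frac{\alpha^2}{12\sigma_j^2}.$$
We have $d_0\le D=\alpha/\sigma_0$ and $e^{-3}\le\frac1{12}$. By induction, $\mathbb Ed_j^2\le(\alpha/\sigma_j)^2$ for all $j\le M+1$. Lemma 7 yields
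$$\mathbb E|B(c_{M+1})|\le(M+2)\alpha\le\delta/2.$$

Finish with one level-$I$ run with target $c_{M+1}$, and output its point $z'$. Then $t'\in Tz'$, and by (12),
$$\tfrac\lambda2\,\mathbb E|t'|=\mathbb E|B(c')|\le\mathbb E|B(c_{M+1})|+\mathbb E|c'-c_{M+1}|\le\delta.$$

### Cost

We have $k_j=O(1/\sigma_j+\Lambda/\alpha^2)$. The final run costs $O(2^IN)$. The expected total is therefore
$$\tilde O\Big(\lambda^2\Big(\frac D\delta+\frac\Gamma{\delta^2}\Big)\Big)=\tilde O\Big(\kappa\frac{LD}\varepsilon+\kappa^2+\kappa^4\frac{\nu^2}{\varepsilon^2}\Big).\qquad\blacksquare$$

## 6. Lower bounds

We now drop the normalization of Section 2.

### Proof of Theorem 3

Let
$$\varphi(s)=\int_{-\infty}^s(1-|r|)_+\,dr.$$
Then $0\le\varphi\le1$, and $|\varphi''|\le1$ almost everywhere. Also $(\varphi')^2\le2\varphi$. Indeed, equality holds for $s\le0$, while $\varphi\ge\frac12$ and $0\le\varphi'\le1$ for $s\ge0$.

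Write $x=(s,u)\in\mathbb R\times\mathbb R^{n-1}$. For a hidden point $v\in\mathbb R^{n-1}$, define
$$\chi(u)=\varphi\big(\tfrac12|u-v|-1\big),\qquad f_v(s,u)=\tfrac12s|s|+\varphi(s)\chi(u).$$
We have $\chi=|u-v|^2/8$ for $|u-v|\le2$, and $\chi=1$ for $|u-v|\ge4$.

With $r=|u-v|$, the radial eigenvalue of $\nabla^2\chi$ is $\frac14\varphi''(r/2-1)$. The tangential eigenvalues equal $\varphi'(r/2-1)/(2r)\in[0,\frac14]$. Thus
$$\|\nabla^2\chi\|\le\tfrac14\ \text{ a.e.},\qquad|\nabla\chi|^2\le\tfrac12\chi,\qquad\langle\nabla\chi,u-v\rangle\ge0.\tag{14}$$

*Smoothness.* The gradient
$$\partial_sf_v=|s|+(1-|s|)_+\,\chi,\qquad\nabla_uf_v=\varphi(s)\nabla\chi$$
is locally Lipschitz. Fix a direction $(\alpha,\beta)\in\mathbb R\times\mathbb R^{n-1}$. At almost every point with $|s|<1$, (14) bounds the absolute value of the Hessian quadratic form by
$$(1-\chi)\alpha^2+2\sqrt{\chi/2}\,|\alpha||\beta|+\tfrac14|\beta|^2\le\alpha^2+\tfrac34|\beta|^2.$$
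For $|s|>1$ the mixed term vanishes, and the bound is $\alpha^2+\frac14|\beta|^2$. So $\nabla f_v$ is $1$-Lipschitz.

*The weak Minty condition.* The point $x^*=(0,v)$ is stationary. Since $\partial_sf_v\ge|s|$, (14) gives
$$\langle\nabla f_v(x),x-x^*\rangle\ge s\,\partial_sf_v\ge-(\partial_sf_v)^2\ge-|\nabla f_v(x)|^2.$$

*Hiding.* On the open set $|u-v|>4$, the function $f_v$ equals the reference function $f_{\rm ref}=\frac12s|s|+\varphi(s)$, which does not depend on $v$. On this set, $|\nabla f_v|=\max(1,|s|)\ge1$.

*Scaling.* Put $\ell=2\varepsilon/L$ and
$$f(x,y)=L\ell^2f_v(x/\ell)-\tfrac L2|y|^2.$$
This function is $L$-smooth. It satisfies the weak Minty condition with $\rho=1/L$ at $z^*=((0,\ell v),0)$. Outside the cylinder $|u/\ell-v|\le4$, we have $|F|\ge L\ell=2\varepsilon$.

Draw $v$ uniformly from the ball of radius $D/\ell$ about $0$, so that $|z^*|\le D$. Fix the algorithm's random seed. Run it, for at most $Q$ queries, on the function obtained by replacing $f_v$ with $f_{\rm ref}$. Its queries and its output, if any, form a list of at most $Q+1$ points that does not depend on $v$.

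By comparing volumes, each listed point lies in the cylinder with probability at most
$$(4\ell/D)^{n-1}=\big(8\varepsilon/(LD)\big)^{n-1}.$$
If none of them does, the algorithm behaves identically on $f$ and fails. A union bound, followed by averaging over the seed, bounds the success probability averaged over $v$. Some $v$ therefore satisfies the stated bound. $\blacksquare$

The same proof applies if a query reveals the entire germ of $f$ at the query point. It also shows that the hardness is already present in pure minimization ($m=0$).

### Theorem 1 needs the min-max structure

The following is the classical stagnation argument for orthogonal linear systems, included for completeness.

**Proposition 9.** Consider a deterministic algorithm that makes at most $d-2$ evaluations of an operator on $\mathbb R^d$. There is an $L$-Lipschitz, $\frac1L$-cohypomonotone operator $F$, with a zero of norm $D$, for which the output $\hat z$ satisfies $|F\hat z|\ge LD$.

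*Proof.* Fix $b$ with $|b|=D$. Let $Fz=L(Uz-b)$ with $U$ orthogonal. Then $|\Delta F|=L|\Delta z|$, so (2) holds with $\rho=1/L$. The zero is $U^\top b$.

Define $U$ adaptively as a linear isometry from the span of the queries, and finally of the output as well, into $b^\perp$. This is possible because the span has dimension at most $d-1$. Extend $U$ to an orthogonal map. Then $|F\hat z|^2=L^2(|\hat z|^2+D^2)$. $\square$

## 7. Conclusion

Combining the results above with [1] determines when deterministic first-order complexity is independent of the dimension.

| | Cohypomonotone | Weak Minty |
|---|---|---|
| General Lipschitz operators | exactly when $\rho L<1$ | exactly when $\rho L<1$ |
| Min-max problems | **for every $\rho$** | **exactly when $\rho L<1$** |

For fixed $\rho L$, the dependence on $\varepsilon$ is optimal in Theorem 1, and optimal up to logarithms in Theorem 2. I have not determined whether the powers of $\kappa$ are optimal.
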